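\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[Seventh Roots of Unity and Ternary Quadratic Forms]
{Seventh Roots of Unity and the Berkovich--Jagy Identities
for Ternary Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the two identities of Berkovich and Jagy
for ternary quadratic forms with discriminant $784$, in both their arithmetic
and their theta-function versions. These identities imply that
$\psi(q)(\phi(q)^2-\phi(q^7)^2)$ has non-negative coefficients, as Berkovich
and Yesilyurt had conjectured. We substitute the values of one theta quotient
at three seventh roots of unity into
\[
(1+ab)(1+bc)(1+ca)+(1-ab)(1-bc)(1-ca)=2+2abc(a+b+c),
\]
and read the outcome as a count of the points in a sublattice of $\Z^3$ of
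index $7$. The only result used without proof is Jacobi's triple product
identity.
\end{abstract}

\maketitle

\section{Introduction}

For $0<|q|<1$ put $(a;q)_\infty:=\prod_{j\ge0}(1-aq^j)$ and
$E(q):=(q;q)_\infty$. Jacobi's triple product identity
\cite[p.~35]{Bern} factors Ramanujan's theta-function as
\begin{equation}\label{jtp}
f(a,b):=\sum_{n\in\Z}a^{\frac{n(n-1)}2}b^{\frac{n(n+1)}2}
=(-a;ab)_\infty(-b;ab)_\infty(ab;ab)_\infty,\quad |ab|<1.
\end{equation}
We shall meet the series
\begin{align*}
\phi(q)&:=f(q,q)=\sum_{n\in\Z}q^{n^2}, &
\psi(q)&:=f(q,q^3)=\sum_{n\ge0}q^{\frac{n(n+1)}2},\\
f(q,q^2)&=\sum_{n\in\Z}q^{\frac{n(3n+1)}2}, &
f(q,q^5)&=\sum_{n\in\Z}q^{n(3n+2)}.
\end{align*}
Since $(q;q^2)_\infty=E(q)/E(q^2)=1/(-q;q)_\infty$, formula \eqref{jtp} gives
\begin{equation}\label{phi}
\phi(-q)=\frac{E(q)^2}{E(q^2)}=\frac{E(q)}{(-q;q)_\infty},
\qquad \phi(q)\phi(-q)=\phi(-q^2)^2.
\end{equation}

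In their work on $7$-cores, Berkovich and Yesilyurt \cite{BeY} conjectured
that no coefficient of $\psi(q)(\phi(q)^2-\phi(q^7)^2)$ is negative.
Berkovich and Jagy settled the question by means of the first identity in the
following theorem \cite[Theorem~1.1]{BeJ}.

\begin{theorem}\label{t1}
We have
\begin{equation}\label{th1}
\begin{split}
\psi(q)(\phi(q)^2-\phi(q^7)^2)
&=4q\psi(q^2)\psi(q^7)\phi(q^7)+8q^2\psi(q^{14})\psi(q^3)\phi(q^{21})\\
&\quad+8q^4\psi(q^{14})f(q,q^2)f(q^7,q^{35})
\end{split}
\end{equation}
and
\begin{equation}\label{th2}
\begin{split}
7\phi(q^7)^2\psi(q^7)
&=8q^2\psi(q^2)\psi(q^{21})\phi(q^3)+8\psi(q^2)f(q,q^5)f(q^7,q^{14})\\
&\quad-4q\psi(q^{14})\psi(q)\phi(q)-\psi(q^7)\phi(q)^2.
\end{split}
\end{equation}
\end{theorem}

Write $(a,b,c,d,e,f)(M)$ for the number of integer solutions of
\[
ax^2+by^2+cz^2+dyz+ezx+fxy=M,
\]
which is $0$ when $M$ is not an integer. For three forms with discriminant
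$784$ we abbreviate
\begin{gather*}
A(M):=(1,14,14,0,0,0)(M),\qquad B(M):=(2,7,14,0,0,0)(M),\\
C(M):=(3,5,14,0,0,2)(M).
\end{gather*}
The arithmetic version of Theorem~\ref{t1} is \cite[Theorem~1.2]{BeJ}.

\begin{theorem}\label{t2}
Let $M\equiv1\pmod 8$. Then
\begin{equation}\label{ar1}
(1,8,8,0,0,0)(M)=A(M)+2B(M)+4C(M).
\end{equation}
If in addition $7\mid M$, then
\begin{equation}\label{ar2}
7(1,8,8,0,0,0)\left(\frac M{7^2}\right)=-A(M)-2B(M)+4C(M).
\end{equation}
\end{theorem}

We know of two earlier proofs. In \cite{BeJ}, identity \eqref{th1} comes from
the valence formula on $\Gamma_0(84)$, a table of the orders of four
$\eta$-quotients at the cusps, and a calculation of $18$ coefficients.
Identity \eqref{th2} is then deduced from it with the help of several modular
equations of degree $7$. Berkovich, Hanke and Jagy \cite{BHJ} later proved the
far more general $S$-genus identities, using the Siegel--Weil formula, the mass
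formula and local densities. Theorem~\ref{t2} follows from their case $S=7$
once the classes in two genera have been listed. The proof below is special to
the prime $7$. It needs no modular forms, no theory of genera and no
calculation of coefficients, and it quotes nothing but \eqref{jtp}.

Several ingredients are classical. The central identity \eqref{key}, which we
prove from scratch, is a form of one of Ramanujan's modular equations of
degree $7$; see the end of Section~2. Our starting point \eqref{add} is the
simplest case of Schr\"oter's formula, and amounts to Entry~29 in Chapter~16
of \cite{Bern}. For the role of that entry in modular equations see
Andrews \cite{And}. Multiplying theta-functions over division points goes back
to Jacobi. Modular equations of degree $7$ have been studied through
theta-functions by Liu \cite{Liu} and by Vasuki and Veeresha \cite{VV}. The
idea of extracting ternary identities from modular equations is taken from
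\cite{BeJ} and \cite{Ber}, where it is carried out in degrees $3$ and $5$. What
seems to be new is the quick derivation of \eqref{key}, and the observation
that this one equation, read on a sublattice of $\Z^3$, yields both theorems.

Section~2 contains the proof of \eqref{key}. In Section~3 we deduce
Theorem~\ref{t2}, and in fact its extension to all $M\equiv1,2\pmod4$ stated
in \cite[(4.18), (4.19)]{BeJ}. In Section~4 we pass to generating functions
and obtain Theorem~\ref{t1}.

\section{Seventh roots of unity and a modular equation of degree $7$}

Let $\zeta:=e^{2\pi i/7}$ and
\[
G(q):=\sum_{x,y,z\in\Z}\zeta^{x+2y+4z}q^{x^2+y^2+z^2}.
\]
The aim of this section is to show that
\begin{equation}\label{key}
8G(q)=\phi(q)^3-7\phi(q)\phi(q^7)^2+14\phi(-q^2)\phi(q^7)\phi(-q^{14}).
\end{equation}

For $u\ne0$ define
\[
F(u;q):=\sum_{n\in\Z}q^{\frac{n(n-1)}2}u^n=(-u;q)_\infty(-q/u;q)_\infty E(q),
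\qquad T(u;q):=\frac{F(-u;q)}{F(u;q)},
\]
and write $F(u):=F(u;q)$, $K(u):=F(u;q^2)$ and $T(u):=T(u;q)$. The series
show that
\begin{equation}\label{sym}
F(1/u;q)=\frac{F(u;q)}u,\quad T(1/u;q)=-T(u;q),\quad
K(q/u)=K(qu)=\sum_{n\in\Z}q^{n^2}u^n,
\end{equation}
and the products show that
\begin{equation}\label{split}
F(u)=\frac{E(q)}{E(q^2)^2}K(u)K(qu).
\end{equation}
In the double series for $F(u)F(v)$, write the pair of indices as
$(j+k,j-k)$ or as $(j+k,j-k+1)$, according to the parity of their sum. The
exponent of $q$ becomes $j^2+k^2-j$ or $j^2+k^2-k$, respectively. Hence
\begin{equation}\label{add}
F(u)F(v)=K(uv)K(qu/v)+vK(u/v)K(quv).
\end{equation}
The substitution $(u,v)\mapsto(-u,-v)$ fixes the first term on the right and
changes the sign of the second. Adding and subtracting, and replacing $v$ by
$-v$ in the sum to get the third line, we find
\begin{align}
F(u)F(v)\,(1+T(u)T(v))&=2K(uv)K(qu/v),\label{plus}\\
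F(u)F(v)\,(1-T(u)T(v))&=2vK(u/v)K(quv),\label{minus}\\
F(u)F(v)\,(T(u)+T(v))&=2K(-uv)K(-qu/v).\label{sum}
\end{align}
The last two formulas lead to an addition theorem of the kind familiar from
Jacobi's elliptic functions.

\begin{lemma}\label{l1}
If $F(u)F(v)F(uv)\ne0$, then
\[
T(u)+T(v)-T(uv)(1-T(u)T(v))
=2\frac{\phi(q)}{\phi(-q)}T(u;q^2)T(v;q^2)T(uv;q^2).
\]
\end{lemma}

Indeed, $T(uv)=T(uv;q^2)K(-quv)/K(quv)$ by \eqref{split}. So, by
\eqref{minus} and \eqref{sum}, the left side equals
\[
\frac{2T(uv;q^2)}{F(u)F(v)}\bigl[K(uv)K(-qu/v)-vK(u/v)K(-quv)\bigr].
\]
The function $K$ depends on $q$ only through $q^2$. Thus \eqref{add}, with
$(q,u,v)$ replaced by $(-q,-u,-v)$, identifies the bracket as
$F(-u;-q)F(-v;-q)$. By \eqref{split},
\[
\frac{F(-u;-q)}{F(u)}=\frac{E(-q)K(-u)K(qu)}{E(q)K(u)K(qu)}
=\frac{E(-q)}{E(q)}T(u;q^2),
\]
and likewise for $v$. Since $E(-q)^2/E(q)^2=\phi(q)/\phi(-q)$ by \eqref{phi},
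the lemma is proved.

\medskip
From now on $\prod$ denotes a product over
$u\in R:=\{\zeta,\zeta^2,\zeta^4\}$. Squaring permutes $R$, while cubing maps
$R$ onto $R^{-1}$, the set of the other three primitive seventh roots of
unity. We have
\[
\prod u=1,\qquad \prod(1+u)=\prod\frac{1-u^2}{1-u}=1,\qquad
\prod(1-wu)(1-w/u)=\frac{1-w^7}{1-w}.
\]
Letting $w\to1$ shows that $\kappa:=\prod(1-u)$ satisfies $\kappa^2=-7$.
Applied factor by factor to the triple product, these formulas give
\begin{gather*}
\prod F(u)=E(q)^3\frac{(-q^7;q^7)_\infty}{(-q;q)_\infty},\qquad
\prod F(-u)=\kappa E(q)^3\frac{E(q^7)}{E(q)},\\
G(-q)=\prod K(-qu)=E(q^2)^3\frac{(q^7;q^{14})_\infty}{(q;q^2)_\infty}.
\end{gather*}
In particular $F$ has no zero in $R\cup R^{-1}$, and
\begin{equation}\label{prods}
\prod T(u;q)=\kappa\frac{\phi(-q^7)}{\phi(-q)},\qquad
G(-q)\prod F(u)=E(q)^3E(q^2)^3.
\end{equation}

We now put $a:=T(\zeta)$, $b:=T(\zeta^2)$, $c:=T(\zeta^4)$ and evaluate each
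term of the polynomial identity
\begin{equation}\label{poly}
\begin{split}
&\tfrac12(1+ab)(1+bc)(1+ca)+\tfrac12(1-ab)(1-bc)(1-ca)\\
&\qquad=1+(abc)^2+abc\,(a+b+c-abc).
\end{split}
\end{equation}
For the left side, replace $(u,v)$ by $(u^2,u)$ in \eqref{plus} and
\eqref{minus}, and multiply over $u\in R$. By \eqref{sym},
$\prod K(u^3)=\prod K(u)$ and $\prod K(qu^3)=\prod K(qu)$. Therefore the two
signs give the same answer:
\[
(1\pm ab)(1\pm bc)(1\pm ca)=8\prod\frac{K(u)K(qu)}{F(u)^2}
=\frac{8E(q^2)^6}{E(q)^3\prod F(u)}=\frac{8G(-q)}{\phi(-q)^3}.
\]
Here we used \eqref{split}, \eqref{prods} and \eqref{phi}.

On the right side, $abc$ is given by \eqref{prods}. Next, take $u=\zeta$ and
$v=\zeta^2$ in Lemma~\ref{l1}, so that $uv=1/\zeta^4$. By \eqref{sym}, and by
\eqref{prods} with $q^2$ in place of $q$,
\[
a+b+c-abc=-2\frac{\phi(q)}{\phi(-q)}\prod T(u;q^2)
=-2\kappa\frac{\phi(q)\phi(-q^{14})}{\phi(-q)\phi(-q^2)}.
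\]
Thus \eqref{poly} reads
\[
\frac{8G(-q)}{\phi(-q)^3}=1-7\frac{\phi(-q^7)^2}{\phi(-q)^2}
+14\frac{\phi(q)\phi(-q^7)\phi(-q^{14})}{\phi(-q)^2\phi(-q^2)}.
\]
Multiply by $\phi(-q)^3$, use $\phi(q)\phi(-q)=\phi(-q^2)^2$, and replace $q$
by $-q$. This proves \eqref{key}.

\medskip
Although we shall not need it, we record the connection with Ramanujan's work.
Let $m=\phi(q)^2/\phi(q^7)^2$, $\alpha=1-\phi(-q)^4/\phi(q)^4$ and
$\beta=1-\phi(-q^7)^4/\phi(q^7)^4$. After division by $\phi(q)^3$, identity
\eqref{key} becomes
\[
4\left(\frac{\alpha^7(1-\alpha)^7}{\beta(1-\beta)}\right)^{\frac1{24}}
=1+\frac7m\left(2\bigl((1-\alpha)(1-\beta)\bigr)^{\frac18}-1\right).
\]
In view of the classical relation
$(\alpha\beta)^{1/8}+((1-\alpha)(1-\beta))^{1/8}=1$, this is one of the
equations in \cite[p.~314]{Bern}. It is quoted in \cite[(4.8)]{BeJ}, as one of
the tools for passing from \eqref{th1} to \eqref{th2}.

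\section{A sublattice of index $7$ and ternary forms with discriminant $784$}

Let $s(M):=(1,1,1,0,0,0)(M)$, and let $\ell(M)$ count those solutions of
$x^2+y^2+z^2=M$ that lie in the lattice
\[
L:=\{(x,y,z)\in\Z^3: x+2y+4z\equiv0\pmod7\}.
\]
For $1\le k\le6$ the map $u\mapsto u^k$ sends $R$ onto $R$ or $R^{-1}$. So, by
\eqref{sym}, the series $G(q)=\prod K(qu)$ is unchanged when $\zeta$ is
replaced by $\zeta^k$. Summing over $0\le k\le6$ gives
$7\sum_M\ell(M)q^M=\phi(q)^3+6G(q)$, and \eqref{key} turns into
\begin{equation}\label{lat}
\phi(q)^3=3\phi(q)\phi(q^7)^2-6\phi(-q^2)\phi(q^7)\phi(-q^{14})
+4\sum_{M\ge0}\ell(M)q^M.
\end{equation}

Let $M\equiv1,2\pmod4$. We find the coefficient of $q^M$ in each of the three
series on the right.

If $x^2+7j^2+7k^2=M$, then $j\equiv k\pmod2$, since otherwise
$M\equiv x^2+3\pmod4$. Writing $(j,k)=(y+z,y-z)$, we see that the coefficient
in $\phi(q)\phi(q^7)^2$ is $A(M)$.

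If $2x^2+7y^2+14z^2=M$, then $x+z$ is odd, since otherwise
$M\equiv3y^2\pmod4$. So the coefficient in
$\phi(-q^2)\phi(q^7)\phi(-q^{14})$ is $-B(M)$.

If $x^2+y^2+z^2=M$, then $x,y,z$ are not all of the same parity. Hence exactly
one of the three cyclic shifts of $(x,y,z)$ has its last two coordinates
congruent modulo $2$. Cyclic shifts preserve $L$, because
$z+2x+4y\equiv2(x+2y+4z)\pmod7$. Therefore $\ell(M)$ is three times the number
of solutions in
\[
L_0:=\{(x,y,z)\in L:y\equiv z\pmod2\}.
\]
This lattice has index $14$ in $\Z^3$. The vectors $(1,1,1)$, $(-1,0,2)$,
$(2,-3,1)$ lie in $L_0$ and have determinant $14$, so they are a basis of it.
From
\[
(x-y+2z)^2+(x-3z)^2+(x+2y+z)^2=3x^2+5y^2+14z^2+2xy
\]
we conclude that $\ell(M)=3C(M)$.

Altogether, \eqref{lat} gives
\begin{equation}\label{ext1}
\tfrac13s(M)=A(M)+2B(M)+4C(M),\qquad M\equiv1,2\pmod4.
\end{equation}

The companion identity needs only a count modulo $7$, of the sort used in
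Kneser's method of neighbors. Suppose that $7\mid M$ and $x^2+y^2+z^2=M$. The
solutions in $7\Z^3$ number $s(M/7^2)$, and all of them lie in $L$. For any
other solution, $(x^2,y^2,z^2)$ is a permutation of $(1,2,4)$ modulo $7$,
because the squares modulo $7$ are $0,1,2,4$. Such a solution is therefore,
modulo $7$, a nonzero multiple of exactly one of the eight vectors
\[
(1,\pm2,\pm4),\qquad(1,\pm4,\pm2).
\]
Changing the signs of $y$ and $z$ and interchanging them permutes the eight
resulting classes of solutions transitively, so these classes have the same
size. Of the eight vectors, only $(1,2,4)$ lies in $L$. Hence
\[
s(M)-s(M/7^2)=8\bigl(\ell(M)-s(M/7^2)\bigr),
\]
that is, $7s(M/7^2)=8\ell(M)-s(M)$. Substituting $\ell(M)=3C(M)$ and
\eqref{ext1}, we get
\begin{equation}\label{ext2}
\tfrac73s(M/7^2)=-A(M)-2B(M)+4C(M),\qquad M\equiv1,2\pmod4,\quad 7\mid M.
\end{equation}

Finally, let $M\equiv1\pmod8$. In a representation of $M$ by three squares,
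one coordinate is odd, and the other two are $2j$ and $2k$ with
$j\equiv k\pmod2$. Writing $(j,k)=(y+z,y-z)$ once more, we obtain
$s(M)=3(1,8,8,0,0,0)(M)$. The same holds for $M/7^2$, which is congruent to
$1$ modulo $8$ whenever it is an integer. So \eqref{ext1} and \eqref{ext2}
contain \eqref{ar1} and \eqref{ar2}, and Theorem~\ref{t2} is proved.

\section{The associated theta-function identities}

It remains to express Theorem~\ref{t2} in terms of generating functions. This
is the translation made in \cite[Section~4]{BeJ}, run in the opposite
direction. As we are proving identities between power series, we may take
$0<q<1$ and use fractional powers of $q$.

Note that
\[
3(3x^2+5y^2+14z^2+2xy)=(3x+y)^2+14y^2+42z^2.
\]
Reduction modulo $8$ shows that the value $M$ of each of our forms is
congruent to $1$ modulo $8$ precisely under the following conditions:
$x$ is odd, for $(1,8,8,0,0,0)$; $x$ is odd and $y,z$ are even, for $A$;
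$x,y$ are odd and $z$ is even, for $B$; $3x+y$ and $z$ are odd and $y$ is
even, for $C$. For $A$ and $B$ we halve the even variables. For $C$ we take
$3x+y$ and $-y/2$ as the new $x$ and $y$. The representations of all
$M\equiv1\pmod8$ by the four forms are then parametrized, respectively, by
\begin{align*}
M&=x^2+8y^2+8z^2, && x\text{ odd},\\
M&=x^2+56y^2+56z^2, && x\text{ odd},\\
M&=2x^2+7y^2+56z^2, && x,y\text{ odd},\\
3M&=x^2+56y^2+42z^2, && x,z\text{ odd},\quad x\equiv y\pmod3.
\end{align*}
In the last three lines, $7\mid M$ if and only if $7\mid x$. Replacing $x$ by
$7x$ does not alter the side conditions, since $7\equiv1\pmod6$.

To sum over these variables we use
$\sum_{x\text{ odd}}q^{x^2/8}=2q^{1/8}\psi(q)$ and, for $0<r,t<1$,
\begin{equation}\label{U}
\begin{split}
U(r,t)&:=\sum_{\substack{x\text{ odd}\\ x\equiv y\ (\mathrm{mod}\ 3)}}
r^{x^2/24}\,t^{y^2/3}\\
&\phantom{:}=2r^{3/8}\psi(r^3)\phi(t^3)+2r^{1/24}t^{1/3}f(r,r^2)f(t,t^5).
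\end{split}
\end{equation}
The two terms in \eqref{U} come from $(x,y)=(6j+3,3k)$ and
$(x,y)=\pm(6j+1,3k+1)$. The result is
\begin{equation}\label{left}
\sum_{M\equiv1\ (\mathrm{mod}\ 8)}(1,8,8,0,0,0)(M)\,q^{M/8}
=2q^{1/8}\psi(q)\phi(q)^2,
\end{equation}
together with the following table.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
N&\sum_{M\equiv1\ (\mathrm{mod}\ 8)}N(M)q^{M/8}
 &\sum_{M\equiv49\ (\mathrm{mod}\ 56)}N(M)q^{M/56}\\ \hline
A&2q^{1/8}\psi(q)\phi(q^7)^2&2q^{7/8}\psi(q^7)\phi(q)^2\\
B&4q^{9/8}\psi(q^2)\psi(q^7)\phi(q^7)&4q^{15/8}\psi(q^{14})\psi(q)\phi(q)\\
C&2q^{7/4}\psi(q^{14})U(q,q^7)&2q^{1/4}\psi(q^2)U(q^7,q)
\end{array}
\]
By \eqref{U}, the two entries in the last row are
\begin{gather*}
4q^{1/8}\psi(q^{14})\bigl(q^2\psi(q^3)\phi(q^{21})
+q^4f(q,q^2)f(q^7,q^{35})\bigr),\\
4q^{7/8}\psi(q^2)\bigl(q^2\psi(q^{21})\phi(q^3)+f(q,q^5)f(q^7,q^{14})\bigr).
\end{gather*}

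Now multiply \eqref{ar1} by $q^{M/8}$, sum over $M\equiv1\pmod8$, and divide
by $2q^{1/8}$. This gives \eqref{th1}. Similarly, multiply \eqref{ar2} by
$q^{M/56}$ and sum over $M\equiv49\pmod{56}$. By \eqref{left} with $q^7$ in
place of $q$, the left side becomes $14q^{7/8}\psi(q^7)\phi(q^7)^2$. Dividing
by $2q^{7/8}$ gives \eqref{th2}, and Theorem~\ref{t1} is proved. Each term on
the right of \eqref{th1} has non-negative coefficients, so the conjecture of
Berkovich and Yesilyurt follows as well.

\end{document}
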